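\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\Q}{\mathcal Q}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title[Uniformly accurate splitting beyond caustics]{Uniformly accurate time-splitting methods for the semiclassical linear Schr\"odinger equation beyond caustics}
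\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct splitting methods of arbitrary order for the semiclassical linear Schr\"odinger equation with WKB data. Their accuracy, in time and in space, is independent of the semiclassical parameter on every bounded time interval. The corresponding theorem of Chartier, Le Treust and M\'ehats is limited to order one and to times before the first caustic. Our bound carries over to quadratic observables. It also holds for the wave function once the classical trajectories and actions are computed more precisely, and we prove that no deterministic algorithm can approximate the wave function at a cost independent of the semiclassical parameter.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the numerical approximation of the semiclassical linear Schr\"odinger equation
\begin{equation}\label{eq:LS}
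i\eps\pa_t\Psi^\eps=-\frac{\eps^2}{2}\Delta\Psi^\eps+\V\Psi^\eps,\qquad (t,x)\in\RR_+\times\RR^d,
\end{equation}
where $d\ge1$ and $0<\eps\le1$, with an initial datum of WKB type,
\begin{equation}\label{eq:data}
\Psi^\eps(0,\cdot)=A_0\,e^{iS_0/\eps}.
\end{equation}
We assume that $A_0\in H^\infty(\RR^d)$, and that $\V$ and $S_0$ are real and belong to the space $C_b^\infty$ of functions which are bounded together with all their derivatives. Each estimate below uses only finitely many of these derivatives.

\subsection{Motivation}
A splitting method of order $p$ with time step $h$, applied directly to \eqref{eq:LS}, has an error of size $h^p/\eps$ and requires a mesh that resolves the wavelength $\eps$ \cite{BJM,DT}. For quadratic observables the time step can be chosen independently of $\eps$. After \cite{GJP,LL}, this was proved with the full rate by Borns-Weil and Fang \cite{BF} for $p\le2$, and by Fang and Qu \cite{FQ} for all $p$. These results do not remove the constraint on the mesh. Fujiwara's time slicing \cite{Fu} converges uniformly in $\eps$, but each of its steps is an oscillatory integral acting on the wave function itself. Gaussian beams and the Herman--Kluk propagator avoid resolving the oscillations and cross caustics. However, they carry an error given by a power of $\eps$, which no mesh refinement removes \cite{LRT,SR,LL}.

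A method is called \emph{uniformly accurate} (UA) if its error is controlled by the discretization parameters with constants independent of $\eps$. Following Besse, Carles and M\'ehats \cite{BCM}, Chartier, Le Treust and M\'ehats \cite{CLM} write $\Psi^\eps=Ae^{iS/\eps}$, where
\begin{equation}\label{eq:visc}
\begin{split}
&\pa_tS+\tfrac12|\nabla S|^2+\V=\eps^2\Delta S,\\
&\pa_tA+\nabla S\cdot\nabla A+\tfrac12A\Delta S=\tfrac{i\eps}2\Delta A-i\eps A\Delta S .
\end{split}
\end{equation}
Their main theorem states that a splitting of \eqref{eq:visc} into four flows approximates $(S,A)$ in $H^{s+2}\times H^s$ with an error at most $Ch$, uniformly in $\eps$. It holds on $[0,T]$ for $T<T_{max}$, where $T_{max}$ is the time of the first caustic. Schemes of higher order are tested in \cite{CLM,CLM2}, without a convergence proof.

The restriction $T<T_{max}$ comes from the choice of unknowns. If $\V=0$ and $S_0=-|x|^2/2$ on the support of $A_0\in C_c^\infty$, then $|\Psi^\eps(1,0)|=(2\pi\eps)^{-d/2}|\int A_0|$. In general, therefore, no amplitude stays bounded in $H^s$ for $s>d/2$. Our aim is to obtain UA schemes for every $T$ and every order, including the space discretization.

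\subsection{Reformulation of the problem}
We represent the solution exactly as a superposition of wave packets with arbitrary profiles. For $\zeta=(X,P)\in\RR^{2d}$, let $\T_\zeta$ be the unitary operator on $L^2(\RR^d)$ given by
\[
\T_\zeta f(x)=\eps^{-d/4}e^{iP\cdot(x-X)/\eps}f\Big(\frac{x-X}{\sqrt\eps}\Big).
\]
A \emph{state} is a smooth map
\[
y\in\RR^\nu\longmapsto u(y)=(X,P,\Theta,a)(y)\in\RR^d\times\RR^d\times\RR\times\mathcal S(\RR^d_z).
\]
We have $\nu=d$, except in Theorem \ref{thm:general}. We write $\zeta=(X,P)$, and we call $c=(\zeta,\Theta)$ the \emph{classical part} and $a=a(y,z)$ the \emph{profile}. The associated wave function is
\begin{equation}\label{eq:I}
\I(u)=\I(c,a)=\eps^{-\nu/4}\int_{\RR^\nu}e^{i\Theta(y)/\eps}\,\T_{\zeta(y)}a(y)\,dy,
\end{equation}
understood as the limit in $L^2$ of integrals over balls. For $f\in C_b^\infty$ we set
\begin{align*}
R f(x,z)&=\frac{f(x+\sqrt\eps z)-f(x)-\sqrt\eps\,z\cdot\nabla f(x)}{\eps}\\
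&=\int_0^1(1-\theta)D^2f(x+\theta\sqrt\eps z)(z,z)\,d\theta,
\end{align*}
and $W=R\V$. Fix $g\in C_c^\infty(\RR^d)$ with $\int g=1$. The datum \eqref{eq:data} equals $\I(u_0)$ for
\begin{equation}\label{eq:u0}
\begin{gathered}
X_0(y)=y,\qquad P_0=\nabla S_0,\qquad \Theta_0=S_0,\\
a_0(y,z)=g(z)\,A_0(y+\sqrt\eps z)\,e^{iRS_0(y,z)}.
\end{gathered}
\end{equation}
Let $\phi_t$ be the flow of the system
\begin{subequations}\label{eq:sys}
\begin{align}
&\pa_tX=P,\qquad \pa_tP=-\nabla\V(X),\qquad \pa_t\Theta=\tfrac12|P|^2-\V(X),\label{eq:sysc}\\
&i\pa_ta=-\tfrac12\Delta_za+W(X,z)\,a .\label{eq:sysa}
\end{align}
\end{subequations}
We shall check that, for all $t$ and all $\eps$,
\begin{equation}\label{eq:exact}
\Psi^\eps(t)=\I(\phi_t(u_0)).
\end{equation}
The parameter $\eps$ is not singular in \eqref{eq:u0}--\eqref{eq:sys}. Caustics play no role either, since the map $y\mapsto X$ is never inverted.

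\subsection{Construction of the schemes}
We split \eqref{eq:sys} into two parts, both of which are solved exactly for $t\in\RR$.

\smallskip\noindent\emph{First flow:}
\[
\varphi^1_t(u)=\big(X+tP,\ P,\ \Theta+\tfrac t2|P|^2,\ e^{it\Delta_z/2}a\big).
\]
\noindent\emph{Second flow:}
\[
\varphi^2_t(u)=\big(X,\ P-t\nabla\V(X),\ \Theta-t\V(X),\ e^{-itW(X,\cdot)}a\big).
\]
Given $j_1,\dots,j_\ell\in\{1,2\}$ and real numbers $\lambda_1,\dots,\lambda_\ell$, we consider the scheme
\begin{equation}\label{eq:scheme}
\Phi_h=\varphi^{j_\ell}_{\lambda_\ell h}\circ\dots\circ\varphi^{j_1}_{\lambda_1h}.
\end{equation}
It has \emph{order} $p\ge1$ if
\begin{equation}\label{eq:order}
e^{\lambda_1hL_{j_1}}\cdots e^{\lambda_\ell hL_{j_\ell}}=e^{h\sum_jL_j}+O(h^{p+1})
\end{equation}
as formal series in non-commuting variables $L_j$. Such schemes exist for every $p$ \cite{Yo}. Negative coefficients cause no difficulty, because both flows are reversible.

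\smallskip\noindent\emph{Space discretization.} For an even integer $M\ge2$, let $\kappa=\sqrt{2\pi/M}$ and $G_M=\kappa\{-M/2,\dots,M/2-1\}^d$. For a function $v$ on $G_M$ and $\xi\in G_M$, put
\[
F_Mv(\xi)=M^{-d/2}\sum_{z\in G_M}v(z)e^{-iz\cdot\xi},\qquad \Delta_M=-F_M^{-1}|\xi|^2F_M .
\]
At each node $y\in M^{-1}\ZZ^d$ we store $c(y)$ and the values of $a(y,\cdot)$ on $G_M$, and we apply \eqref{eq:scheme} with $\Delta_z$ replaced by $\Delta_M$. After $n$ steps this gives nodal values $(c^n,v^n)$. The output of the method is the state $u^n_M=J_M(c^n,E_Mv^n)$, where
\begin{align*}
E_Mv(z)&=\chi(z/\sqrt M)\,M^{-d/2}\sum_{\xi\in G_M}F_Mv(\xi)e^{iz\cdot\xi},\\
J_Mf(y)&=\sum_{j\in\ZZ^d}f(j/M)\,\Gamma(My-j).
\end{align*}
Here $\chi\in C_c^\infty((-1,1)^d)$ equals $1$ near the origin. The real kernel $\Gamma\in C_c^\infty(\RR^d)$ is chosen so that $J_M$ reproduces polynomials up to a prescribed degree. It can be obtained by gluing local Lagrange interpolants with a partition of unity.

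\subsection{Main results}
For $s\in\NN$ and $y\in\RR^\nu$ we define
\[
|c|_{s,y}=\sum_{|\gamma|\le s}|\pa_y^\gamma c(y)|,\qquad
|a|_{s,y}^2=\sum_{|\alpha|+|\beta|+2|\gamma|\le s}\|z^\alpha\pa_z^\beta\pa_y^\gamma a(y,\cdot)\|_{L^2}^2 .
\]
Differences of states are measured with the norm
\[
\|u\|_s=\sup_y|c|_{s,y}+\|a\|_s,\qquad \|a\|_s^2=\int|a|_{s,y}^2\,dy .
\]

\begin{theorem}\label{thm:main}
Let $T>0$ be arbitrary, let $s\in\NN$, let $\Phi_h$ have order $p$, and let $u_0$ be given by \eqref{eq:u0}.
\begin{enumerate}[(i)]
\item There is $C>0$ such that, for all $\eps\in(0,1]$, $h>0$ and $nh\le T$,
\[
\|\Phi_h^n(u_0)-\phi_{nh}(u_0)\|_s\le Ch^p .
\]
\item Let $m\ge1$. Suppose that $A_0$ has compact support and that $J_M$ reproduces polynomials of degree at most $m+s$. There is $C>0$ such that, for the same $\eps,h,n$ and for all $M$,
\[
\|u^n_M-\phi_{nh}(u_0)\|_s\le C\,(h^p+M^{-m}).
\]
\end{enumerate}
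The constants are independent of $\eps$, and there is no condition linking $h$, $M$ and $\eps$.
\end{theorem}

The next theorem transfers these bounds to the physical quantities. We denote by $\Op_\eps(b)$ the Weyl quantization of $b(x,\eps\xi)$. The functional $\Q_b$ is the explicit integral \eqref{eq:Q} below, in which no negative power of $\eps$ occurs.

\begin{theorem}\label{thm:rec}
Let $T>0$, $s\in\NN$ and $b\in C_b^\infty(\RR^{2d})$. There are $C,e_0>0$ such that the following holds for all $\eps\in(0,1]$, all $t\in[0,T]$ and every state $\wt u=(\wt c,\wt a)$. Write $u=(c,a)=\phi_t(u_0)$.
\begin{enumerate}[(i)]
\item \emph{Observables.} If $\|\wt u-u\|_{d+4}\le e_0$, then
\[
\big|\Q_b(\wt u)-\jb{\Op_\eps(b)\Psi^\eps(t),\Psi^\eps(t)}\big|\le C\|\wt u-u\|_{d+4}.
\]
\item \emph{Wave function.} If $c^*$ is continuous and $\sup_y|c^*-c|\le\eta\le\eps$, then
\[
\|\I(c^*,\wt a)-\Psi^\eps(t)\|_{L^2}\le C\big(\|\wt a-a\|_{d+1}+\eta/\eps\big).
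\]
\item \emph{Phase and amplitude before the caustics.} Suppose that $\det D_yX$ has a positive lower bound on $[0,T]\times\RR^d$. Let $S$ solve $\pa_tS+\frac12|\nabla S|^2+\V=0$ with $S(0)=S_0$, and let $A=e^{-iS/\eps}\Psi^\eps$. If $\|\wt u-u\|_{2s+d+2}\le e_0$, then the functions $\wt S,\wt A$ associated with $\wt u$ by \eqref{eq:SA} satisfy
\[
\|\wt S-S(t)\|_{W^{s+2,\infty}}+\|\wt A-A(t)\|_{H^s}\le C\|\wt u-u\|_{2s+d+2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:cost}
Let $A_0$ have compact support. The profiles then vanish for $y$ outside a fixed ball, and $\I$ and $\Q_b$ involve $c$ on this ball only. Hence a time step costs $O(M^{2d}\log M)$ operations, whatever the value of $\eps$, and the error on observables is $O(h^p+M^{-m})$.

To obtain $c^*$, run the classical part alone with $p=m=r$, using a time step and a node spacing of size $k$. This costs $O(k^{-d-1})$ operations and gives $\eta=O(k^r)$, by Theorem \ref{thm:main}. For $\eta\le\eps$ the error on the wave function is then
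\[
O\big(h^p+M^{-m}+k^r/\eps\big).
\]
Thus, for every $\theta>0$, an accuracy $\delta$ is reached with $O(\delta^{-\theta})$ operations for the profile and $O((\eps\delta)^{-\theta})$ operations for the classical part. These counts concern the arguments of $\I$. Tabulating $\Psi^\eps$ on a fine grid is a separate task.
\end{remark}

The strongest statement one could hope for is uniform accuracy of the wave function at a total cost independent of $\eps$. This statement is false, even in the absence of caustics.

\begin{theorem}\label{thm:lower}
Let $S_0=0$, $\|A_0\|_{L^2}=1$, $T>0$ and $m\ge1$. There is $c_0>0$ with the following property. Let $\eps\in(0,1]$ and $N\ge1$. Consider any deterministic algorithm which approximates $\Psi^\eps(T)$ using the values of $\V$ and of its derivatives at no more than $N$ points, possibly chosen adaptively. Then, for some $\V\in C_b^\infty$ with $\|\V\|_{W^{m,\infty}}\le1$, its error in $L^2$ is at least
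\[
c_0\min\big(1,\ N^{-m/d}/\eps\big).
\]
\end{theorem}

Finally, the WKB form of the datum is not needed for the time discretization. Take $\nu=2d$ and $G(z)=\pi^{-d/4}e^{-|z|^2/2}$, and consider the state $u_G$ defined by $\zeta_0(y)=y$, $\Theta_0=0$ and $a_0(y)=G$.

\begin{theorem}\label{thm:general}
Let $T>0$ and let $\Phi_h$ have order $p$. Let $a^n$ be the profile of $\Phi_h^n(u_G)$, and let $c(t)$ be the classical part of $\phi_t(u_G)$. Let $\Psi^\eps$ solve \eqref{eq:LS} with any datum $\Psi_0\in H^p$, and set $f_0(y)=(2\pi)^{-d}\eps^{-d/2}\jb{\Psi_0,\T_yG}$. Then, for $nh\le T$,
\[
\|\I(c(nh),f_0a^n)-\Psi^\eps(nh)\|_{L^2}\le Ch^p\,\|(1-\eps^2\Delta)^{p/2}\Psi_0\|_{L^2},
\]
where $C$ is independent of $\eps$, $h$ and $\Psi_0$.
\end{theorem}

\begin{remark}
For $T<T_{max}$, Theorem \ref{thm:rec}(iii) returns the phase and the amplitude at any order, the phase being the inviscid one. The price of crossing the caustics is that the profile depends on $2d$ variables instead of $d$. We also use more derivatives of the data than \cite{CLM}. The second-order scheme of \cite{CLM} for \eqref{eq:visc} was expected there to be UA before the caustics, and we prove this in Appendix \ref{app}.
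\end{remark}

Several ingredients of our approach are known. For a single packet, the change of unknown leading to \eqref{eq:sys} is classical \cite{Ha,CR}. Russo and Smereka \cite{RS} based a numerical method on a variant of it, which was developed and analysed further in \cite{MRZ}. Gradinaru and Hagedorn \cite{GH} proved error bounds without negative powers of $\eps$ for wave packet data, and the idea of integrating the classical equations more finely than the rest is taken from their work. A WKB datum, however, consists of about $\eps^{-d/2}$ packets, and the triangle inequality in \eqref{eq:I} loses a factor $\eps^{-d/4}$. We avoid this loss by almost orthogonality, as is done for Gaussian beams in \cite{LRT}. We avoid the cost of the many packets by showing that the numerical solution is smooth in the label $y$, uniformly in $\eps$. The local error is obtained from Lie series \cite[Ch.~III]{HLW}, and Theorem \ref{thm:lower} uses the adversary argument of information-based complexity \cite{TWW}. To our knowledge, no uniform convergence theorem for WKB data on $\eps$-independent meshes was previously available after the caustics.

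Section \ref{sec:prep} states the main lemmas and deduces Theorem \ref{thm:main} from them. The lemmas are proved in Section \ref{sec:lemmas}. Theorems \ref{thm:rec} and \ref{thm:general} are proved in Section \ref{sec:rec}, and Theorem \ref{thm:lower} in Section \ref{sec:lower}.

\section{Preparatory results and proof of Theorem \ref{thm:main}}\label{sec:prep}

\subsection{Notations}
We write $\jb z=(1+|z|^2)^{1/2}$, and $\HH^s$ for the space with norm
\[
\|f\|_{\HH^s}^2=\sum_{|\alpha|+|\beta|\le s}\|z^\alpha\pa^\beta f\|_{L^2}^2 .
\]
The vector field of $\varphi^j$ is denoted by $\N_j$. Thus $\varphi^1$, $\varphi^2$ and $\phi$ are the flows of $\sigma_1\N_1+\sigma_2\N_2$ for $(\sigma_1,\sigma_2)=(1,0)$, $(0,1)$ and $(1,1)$ respectively.

Unless stated otherwise, in this section and the next $u_0$ is any state such that $D\zeta_0\in C_b^\infty$, and $\varrho=\jb{P_0(y)}$. A state is \emph{reachable} if it is obtained from $u_0$ by following finitely many pieces of the three flows, forwards or backwards, for a total duration at most
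\[
\Lambda=T\,(1+|\lambda_1|+\dots+|\lambda_\ell|).
\]
Constants may depend on $\V$, $T$, the scheme, the indices and the bounds on $D\zeta_0$. They never depend on $\eps$, $y$, $h$ or $M$.

\subsection{Existence and uniform bounds}
\begin{theorem}\label{thm:exist}
The three flows are globally defined on the set of states, and the following points hold.
\begin{enumerate}[(i)]
\item Along each flow, the form $d\Theta-P\cdot dX$ is constant in time. For each $y$, the function $\psi=e^{i\Theta/\eps}\T_\zeta a$ solves
\begin{equation}\label{eq:sigma}
i\eps\pa_t\psi=-\sigma_1\tfrac{\eps^2}2\Delta\psi+\sigma_2\V\psi .
\end{equation}
\item Every reachable state satisfies, for all $s\in\NN$ and all $y,y'$,
\begin{gather*}
|P(y)-P_0(y)|\le C,\qquad |D\zeta|_{s,y}\le C,\qquad |a|_{s,y}\le C|a_0|_{s,y},\\
|\zeta_0(y)-\zeta_0(y')|\le C|\zeta(y)-\zeta(y')| .
\end{gather*}
\end{enumerate}
\end{theorem}

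\subsection{The main lemmas}
The first lemma gives the stability of the exact flow.

\begin{lemma}\label{lem:stab}
Let $u(t)$ and $u'(t)$ be two solutions of \eqref{eq:sys} which are reachable for $0\le t\le t_1$, where $t_1\le T$. Then, on this interval,
\begin{align*}
|c(t)-c'(t)|_{s,y}&\le C\varrho\,|c(0)-c'(0)|_{s,y},\\
|a(t)-a'(t)|_{s,y}&\le C|a(0)-a'(0)|_{s,y}+C|c(0)-c'(0)|_{s,y}\,|a_0|_{s+2,y}.
\end{align*}
\end{lemma}

The second lemma bounds the local error.

\begin{lemma}\label{lem:local}
Let $u=\Phi_h^k(u_0)$ with $(k+1)h\le T$, and write $(c,a)=\Phi_h(u)$ and $(c',a')=\phi_h(u)$. Then
\[
|c-c'|_{s,y}\le C\varrho^ph^{p+1},\qquad |a-a'|_{s,y}\le C\varrho^ph^{p+1}|a_0|_{s+2p+2,y}.
\]
\end{lemma}

The third lemma concerns the space discretization.

\begin{lemma}\label{lem:space}
Under the assumptions of Theorem \ref{thm:main}(ii), we have
\[
\|u_M^n-\Phi_h^n(u_0)\|_s\le CM^{-m}\qquad\text{for }nh\le T,
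\]
where $C$ also depends on $A_0$, $S_0$, $g$, $\chi$ and $\Gamma$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}
Let $t_k=kh$ and $u^k=(c^k,a^k)=\Phi_h^k(u_0)$, and write $(c(t),a(t))=\phi_t(u_0)$. For $t_n\le T$,
\[
u^n-\phi_{t_n}(u_0)=\sum_{k=0}^{n-1}\Big[\phi_{t_n-t_{k+1}}\big(\Phi_h(u^k)\big)-\phi_{t_n-t_{k+1}}\big(\phi_h(u^k)\big)\Big].
\]
All the states involved are reachable, by the choice of $\Lambda$. We estimate each term with Lemmas \ref{lem:stab} and \ref{lem:local}. Since $n\le T/h$, we obtain
\begin{equation}\label{eq:pointwise}
\begin{split}
|c^n-c(t_n)|_{s,y}&\le C\varrho^{p+1}h^p,\\
|a^n-a(t_n)|_{s,y}&\le C\varrho^ph^p\,|a_0|_{s+2p+2,y}.
\end{split}
\end{equation}
Now let $u_0$ be the state \eqref{eq:u0}. Then $\varrho$ is bounded. On the support of $g$, every derivative of $RS_0$ is bounded uniformly in $\eps$ and $y$, by \eqref{eq:R} below. Leibniz' rule and the change of variable $y\mapsto y+\sqrt\eps z$ therefore give, for every $\sigma\in\NN$,
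\begin{equation}\label{eq:a0}
\|a_0\|_\sigma\le C\|A_0\|_{H^\sigma},\qquad \sup_y|a_0|_{\sigma,y}\le C\|A_0\|_{W^{\sigma,\infty}}.
\end{equation}
Point (i) follows from \eqref{eq:pointwise} and \eqref{eq:a0}. Point (ii) follows from point (i) and Lemma \ref{lem:space}. \qed

\section{Proof of the main lemmas}\label{sec:lemmas}

\subsection{Auxiliary results}
For all multi-indices $\beta$ and $\gamma$,
\begin{equation}\label{eq:R}
|\pa_x^\gamma\pa_z^\beta Rf(x,z)|\le C\|f\|_{W^{|\beta|+|\gamma|+2,\infty}}\,\jb z^{(2-|\beta|)_+}.
\end{equation}
Indeed, $R$ commutes with $\pa_x$, so it suffices to consider $\gamma=0$. For $\beta=0$ we use the integral formula for $Rf$. For $|\beta|=1$, the derivative equals $\eps^{-1/2}(\pa^\beta f(x+\sqrt\eps z)-\pa^\beta f(x))$. For $|\beta|\ge2$, it equals $\eps^{|\beta|/2-1}\pa^\beta f(x+\sqrt\eps z)$.

\begin{lemma}\label{lem:energy}
Let $X(t,y)$ be smooth with $|DX|_{s,y}\le K$. Let $a$ and $r$ be smooth functions of $(t,y)$ with values in $\mathcal S$ such that
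\[
i\pa_ta=-\tfrac{\sigma_1}2\Delta_za+\sigma_2W(X,z)a+r .
\]
Then $\big|\pa_t|a|_{s,y}^2\big|\le C(K)\,|a|_{s,y}^2+2|a|_{s,y}|r|_{s,y}$.
\end{lemma}

\begin{proof}
Let $Z=z^\alpha\pa_z^\beta\pa_y^\gamma$ have weight $|\alpha|+|\beta|+2|\gamma|\le s$. The function $Za$ solves the same equation, with the source term
\[
Zr-\tfrac{\sigma_1}2[Z,\Delta_z]a+\sigma_2[Z,W(X,z)]a .
\]
The commutator $[Z,\Delta_z]$ is a combination of monomials of weight at most $s$. The last commutator, applied to $a$, is a combination of terms
\[
z^\alpha\;\pa_z^{\beta'}\pa_y^{\gamma'}\big(W(X,z)\big)\;\pa_z^{\beta-\beta'}\pa_y^{\gamma-\gamma'}a,\qquad(\beta',\gamma')\ne0 .
\]
By \eqref{eq:R} and the chain rule, the middle factor is bounded by $C(K)\jb z^{(2-|\beta'|)_+}$. Moreover $(2-|\beta'|)_+\le|\beta'|+2|\gamma'|$ whenever $(\beta',\gamma')\neq0$. So both commutator terms are bounded in $L^2_z$ by $C(K)|a|_{s,y}$. The operator $-\frac{\sigma_1}2\Delta_z+\sigma_2W$ is symmetric on $L^2_z$, and we conclude by summing the $L^2$ energy identities over $Z$.
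\end{proof}

The next lemma is stated for any number of flows, because it is used again in Appendix \ref{app}. Given vector fields $\N_j$ and a function $F$ of the state, we put $L_jF=DF\cdot\N_j$. A \emph{word of length $k$} is a function of the form $L_{i_1}\cdots L_{i_k}F_0$, where $F_0$ is the identity or one of its components.

\begin{lemma}\label{lem:Lie}
Let $\varphi^j$ be the flow of $\N_j$, let $\phi$ be the flow of $\sum_j\N_j$, and let the composition \eqref{eq:scheme} satisfy \eqref{eq:order}. Consider the trajectory pieces which lead from a state $u$ to $\Phi_h(u)$ and to $\phi_h(u)$. Suppose that along these pieces, for some seminorm $|\cdot|$,
\begin{enumerate}[(a)]
\item every word of length at most $p$ is the integral of its derivative, which is given by the chain rule;
\item every word of length $p+1$ is bounded by $K$.
\end{enumerate}
Then $|F_0(\Phi_h(u))-F_0(\phi_h(u))|\le CKh^{p+1}$, where $C$ depends only on the scheme.
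\end{lemma}

\begin{proof}
Let $v_q$ be the state after $q$ substeps, so that $v_0=u$. We claim that every word $F$ of length $k\le p$ satisfies
\[
F(v_q)=\sum_{m_1+\dots+m_q\le p-k}\ \prod_{i=1}^q\frac{(\lambda_ih)^{m_i}}{m_i!}\;\big(L_{j_1}^{m_1}\cdots L_{j_q}^{m_q}F\big)(u)+O(Kh^{p+1-k}).
\]
This is trivial for $q=0$. Taylor's formula along the $q$-th piece gives
\[
F(v_q)=\sum_{m\le p-k}\frac{(\lambda_qh)^m}{m!}\,(L_{j_q}^mF)(v_{q-1})+O(Kh^{p+1-k}).
\]
The claim follows by induction on $q$, applied to the words $L_{j_q}^mF$, which have length $k+m$. In the same way,
\[
F_0(\phi_h(u))=\sum_{m\le p}\frac{h^m}{m!}\Big(\big(\textstyle\sum_jL_j\big)^mF_0\Big)(u)+O(Kh^{p+1}).
\]
For $F=F_0$ and $q=\ell$, the two polynomials in $h$ coincide by \eqref{eq:order}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}
The equation for $\zeta$ reads $\pa_t\zeta=B(\zeta)$, where $B(\zeta)=(\sigma_1P,-\sigma_2\nabla\V(X))$ and $DB\in C_b^\infty$. Its solution is global, and $\Theta$ is then obtained by integration. We have
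\[
\pa_t(d\Theta-P\cdot dX)=(\sigma_1P\cdot dP-\sigma_2\nabla\V\cdot dX)+\sigma_2\nabla\V\cdot dX-\sigma_1P\cdot dP=0 .
\]
For $\psi=e^{i\Theta/\eps}\T_\zeta a$, a direct computation gives
\begin{align*}
e^{-i\Theta/\eps}\T_\zeta^*(i\eps\pa_t\psi)&=(P\cdot\pa_tX-\pa_t\Theta-\sqrt\eps\,z\cdot\pa_tP)\,a-i\sqrt\eps\,\pa_tX\cdot\nabla_za+i\eps\pa_ta,\\
\T_\zeta^*\big(-\tfrac{\eps^2}2\Delta\big)\T_\zeta&=\tfrac12|P|^2-i\sqrt\eps\,P\cdot\nabla_z-\tfrac\eps2\Delta_z,\\
\T_\zeta^*\,\V\,\T_\zeta&=\V(X)+\sqrt\eps\,z\cdot\nabla\V(X)+\eps W(X,z).
\end{align*}
Given the classical equations, the equation for $a$ is therefore equivalent to \eqref{eq:sigma}. The group generated by \eqref{eq:sigma} acts smoothly on $\mathcal S$. Hence $a$ exists globally, is unique, and is a smooth function of $(t,y)$ with values in $\mathcal S$. This proves (i).

We turn to (ii). The bound on $P$ follows from $|\pa_tP|\le\|\nabla\V\|_{L^\infty}$. For $|\gamma|\ge1$, the derivative $\pa_t\pa_y^\gamma\zeta$ is the sum of $DB(\zeta)\pa_y^\gamma\zeta$ and of a polynomial, with bounded coefficients, in the derivatives of $\zeta$ of orders $1,\dots,|\gamma|-1$. Gronwall's lemma along the successive pieces and an induction on $|\gamma|$ give the bound on $D\zeta$. The bound on $a$ then follows from Lemma \ref{lem:energy} with $r=0$. Finally, the map sending $\zeta$ back to $\zeta_0$ is a composition of flows of uniformly Lipschitz vector fields, of total duration at most $\Lambda$. It is thus Lipschitz with constant $e^{C\Lambda}$. \qed

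\subsection{Proof of Lemma \ref{lem:stab}}
We have
\[
\pa_t(\zeta-\zeta')=\int_0^1DB(\zeta'+\theta(\zeta-\zeta'))\,d\theta\;(\zeta-\zeta').
\]
By Theorem \ref{thm:exist}, the matrix in front of $\zeta-\zeta'$ has bounded $y$-derivatives. Gronwall's lemma yields
\begin{equation}\label{eq:zeta}
|\zeta(t)-\zeta'(t)|_{s,y}\le C|c(0)-c'(0)|_{s,y}.
\end{equation}
In the same way $|\pa_t(\Theta-\Theta')|_{s,y}\le C\varrho\,|\zeta-\zeta'|_{s,y}$, which proves the first estimate.

The difference $a-a'$ solves the equation of Lemma \ref{lem:energy}, with $\sigma_1=\sigma_2=1$ and
\[
r=\big(W(X,z)-W(X',z)\big)a'=(X-X')\cdot\int_0^1\nabla_xW(X'+\theta(X-X'),z)\,d\theta\;a'.
\]
By \eqref{eq:R} and Theorem \ref{thm:exist}, we have $|r|_{s,y}\le C|\zeta-\zeta'|_{s,y}|a_0|_{s+2,y}$. Lemma \ref{lem:energy}, \eqref{eq:zeta} and Gronwall's lemma give the second estimate. \qed

\subsection{The local error estimates: proof of Lemma \ref{lem:local}}
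We apply Lemma \ref{lem:Lie} with the seminorms $|\cdot|_{s,y}$. Its assumption (a) holds because the solutions are smooth in $(t,y)$ with values in $\RR^{2d+1}\times\mathcal S$. It remains to bound the words of length $p+1$.

\smallskip\noindent\emph{Classical part.} The components of the words of length one are $0$, $P$, $\frac12|P|^2$, $-\nabla\V(X)$ and $-\V(X)$. On functions of $(X,P)$ we have $L_1=P\cdot\nabla_X$ and $L_2=-\nabla\V(X)\cdot\nabla_P$. The words of length two are therefore affine in $P$, and each further $L_j$ raises the degree by at most one. So a word of length $k\ge2$ is a polynomial in $P$ of degree at most $k-1$, whose coefficients are $C_b^\infty$ functions of $X$. By Theorem \ref{thm:exist}, a word of length $p+1$ is bounded by $C\varrho^p$ at reachable states.

\smallskip\noindent\emph{Profile.} Let $\mathcal W^k$ be the class of smooth functions $f(X,z)$ all of whose derivatives are $O(\jb z^k)$, uniformly in $X$ and $\eps$. By \eqref{eq:R}, $W\in\mathcal W^2$. We claim that a word of length $k\ge1$ has the form $\mathcal Ba$, where
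\begin{equation}\label{eq:word}
\mathcal B=\sum_{|\mu|\le k-1,\ |\beta|\le2k}P^\mu f_{\mu\beta}(X,z)\,\pa_z^\beta,\qquad f_{\mu\beta}\in\mathcal W^{2k-|\beta|}.
\end{equation}
For $k=1$ the words are $\frac i2\Delta_za$ and $-iWa$. The induction step follows from Leibniz' rule and the formulas
\begin{align*}
L_1(\mathcal Ba)&=(P\cdot\nabla_X\mathcal B)a+\tfrac i2\mathcal B\Delta_za,\\
L_2(\mathcal Ba)&=-(\nabla\V(X)\cdot\nabla_P\mathcal B)a-i\mathcal B(Wa).
\end{align*}
At a reachable state, \eqref{eq:word} and Theorem \ref{thm:exist} give
\[
|\mathcal Ba|_{s,y}\le C\varrho^{k-1}|a|_{s+2k,y}\le C\varrho^{k-1}|a_0|_{s+2k,y}.
\]
Taking $k=p+1$ completes the proof. \qed

\subsection{The space discretization: proof of Lemma \ref{lem:space}}
Let $\Pi f$ be the restriction of $f$ to $G_M$, and let $\|v\|_M^2=\kappa^d\sum_{G_M}|v|^2$. The operator $F_M$ is unitary for this norm. We denote by $\wh f$ the unitary Fourier transform. We call a quantity \emph{negligible} if it is $O(M^{-r})$ for every $r$, uniformly for $f$ in any bounded subset of $\mathcal S$.

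\smallskip\noindent\emph{Step 1: sampling and extension.} Note that $M^{-d/2}=(2\pi)^{-d/2}\kappa^d$ and $M\kappa=2\pi/\kappa=\sqrt{2\pi M}$. Poisson's formula gives
\begin{align*}
M^{-d/2}\sum_{z\in\kappa\ZZ^d}f(z)e^{-iz\cdot\xi}&=\sum_{j\in\ZZ^d}\wh f(\xi+M\kappa j),\\
M^{-d/2}\sum_{\xi\in\kappa\ZZ^d}\wh f(\xi)e^{iz\cdot\xi}&=\sum_{j\in\ZZ^d}f(z+M\kappa j).
\end{align*}
On the left-hand sides, the terms indexed outside $G_M$ have a negligible sum. The same is true of the terms $j\ne0$ on the right-hand sides, for $\xi\in G_M$ and $z\in[-\sqrt M,\sqrt M]^d$. Both facts remain true after differentiation in $z$.

The first identity shows that $\|F_M\Pi f-\Pi\wh f\|_M$ is negligible. Applying this to $f$ and to $\Delta f$, and using $|\xi|^2\le CM$ on $G_M$, we see that $\|\Delta_M\Pi f-\Pi\Delta f\|_M$ is negligible. Next, Parseval's identity on a period cell gives
\begin{equation}\label{eq:E}
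\|E_Mv\|_{\HH^s}\le CM^{s/2}\|v\|_M .
\end{equation}
We may thus replace $F_M\Pi f$ by $\Pi\wh f$ in the definition of $E_M\Pi f$, at a negligible cost in $\HH^s$. The second identity then shows that $\|E_M\Pi f-f\|_{\HH^s}$ is negligible.

\smallskip\noindent\emph{Step 2: error at the nodes.} The classical part is not affected by the discretization in $z$. The second flow commutes with $\Pi$. For the first flow, Duhamel's formula gives
\[
\|e^{it\Delta_M/2}\Pi f-\Pi e^{it\Delta/2}f\|_M\le|t|\sup_{\theta\in[0,1]}\|(\Delta_M\Pi-\Pi\Delta)e^{i\theta t\Delta/2}f\|_M .
\]
By Theorem \ref{thm:exist} and \eqref{eq:a0}, the profiles $a(y,\cdot)$ of the reachable states form a bounded subset of $\mathcal S$, uniformly in $y$ and $\eps$. The discrete flows are unitary, and their total duration is at most $\Lambda$. Therefore $\|v^n(y)-\Pi a^n(y)\|_M\le C_rM^{-r}$ for every $r$, where $a^n$ is the profile of $\Phi_h^n(u_0)$. With \eqref{eq:E} and Step 1, we obtain at each node
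\begin{equation}\label{eq:nodes}
\|E_Mv^n(y)-a^n(y)\|_{\HH^s}\le C_rM^{-r}\qquad\text{for every }r.
\end{equation}

\smallskip\noindent\emph{Step 3: interpolation in $y$.} For $f$ with values in a Banach space,
\begin{gather*}
\|J_Mf\|_{W^{s,\infty}}\le CM^s\sup_j\|f(j/M)\|,\\
\|J_Mf-f\|_{W^{s,\infty}}\le CM^{-m}\|D^{m+s+1}f\|_{L^\infty}.
\end{gather*}
The first bound is immediate. For the second, subtract from $f$ its Taylor polynomial of degree $m+s$ at the point considered, and use that $\Gamma$ has compact support.

By Theorem \ref{thm:exist} and \eqref{eq:a0}, all $y$-derivatives of positive order of $\zeta^n$, and of $a^n$ in $\HH^s$, are uniformly bounded. The same holds for $\Theta^n$, because $d\Theta^n=P^n\cdot dX^n$. Together with \eqref{eq:nodes}, this shows that $u_M^n-\Phi_h^n(u_0)$ is $O(M^{-m})$ in $W^{s,\infty}(\RR^d;\RR^{2d+1}\times\HH^s)$. Its profile vanishes for $y$ outside a fixed ball, so the same bound holds in the norm $\|\cdot\|_s$. \qed

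\section{Reconstruction of the solution and of the observables}\label{sec:rec}

\subsection{Almost orthogonality}
The scalar product $\jb{\cdot,\cdot}$ of $L^2$ is taken linear in its first argument. For $\delta=(q,\xi)\in\RR^{2d}$, let $\tau_\delta f(z)=e^{i\xi\cdot(z-q)}f(z-q)$. A direct computation gives
\begin{equation}\label{eq:TT}
\begin{gathered}
\T_\zeta^*\T_{\zeta'}=e^{-iP\cdot(X'-X)/\eps}\,\tau_{(\zeta'-\zeta)/\sqrt\eps},\\
\T_\zeta^*\Op_\eps(b)\T_\zeta=\Op_1\big(b(\zeta+\sqrt\eps\,\cdot)\big).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:overlap}
For every $N\in\NN$ there are $r$ and $C$ such that
\[
|\jb{\Op_1(b)\tau_\delta f,f'}|\le C\|b\|_{W^{r,\infty}}\jb\delta^{-N}\|f\|_{\HH^N}\|f'\|_{\HH^N}.
\]
\end{lemma}

\begin{proof}
Let $(Z_1,\dots,Z_{2d})=(z,-i\nabla)$. Since $Z_j\tau_\delta=\tau_\delta(Z_j+\delta_j)$, we have
\[
\delta_j\jb{\tau_\delta f,f'}=\jb{\tau_\delta f,Z_jf'}-\jb{\tau_\delta Z_jf,f'}.
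\]
Iterating this identity $N$ times proves the case $b=1$. For general $b$ we use the Calder\'on--Vaillancourt theorem \cite[Ch.~4]{Zw}: the norm of $\Op_1(b)$ on $L^2$ is at most $C\|b\|_{W^{r_0,\infty}}$, for some $r_0$ depending only on $d$. Each commutator $[Z_j,\Op_1(b)]$ is $\pm i$ times the quantization of a first derivative of $b$. Hence $\Op_1(b)^*=\Op_1(\bar b)$ is bounded on $\HH^N$, and we are reduced to the case $b=1$.
\end{proof}

\begin{lemma}\label{lem:Bessel}
Let $c=(\zeta,\Theta)$ be continuous on $\RR^\nu$, with $|y-y'|\le K|\zeta(y)-\zeta(y')|$ for all $y,y'$. Then $\I(c,a)$ is well defined for $a\in L^2(\RR^\nu;\HH^{\nu+1})$, and
\[
\|\I(c,a)\|_{L^2}^2\le C(K)\int\|a(y)\|_{\HH^{\nu+1}}^2\,dy,
\]
where $C(K)$ does not depend on $\eps$.
\end{lemma}

\begin{proof}
Suppose first that $a$ has bounded support in $y$. By \eqref{eq:TT} and Lemma \ref{lem:overlap},
\[
\|\I(c,a)\|_{L^2}^2\le C\eps^{-\nu/2}\iint\Big\langle\frac{y-y'}{\sqrt\eps}\Big\rangle^{-\nu-1}\|a(y)\|_{\HH^{\nu+1}}\|a(y')\|_{\HH^{\nu+1}}\,dy\,dy'.
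\]
The kernel $\eps^{-\nu/2}\jb{\cdot/\sqrt\eps}^{-\nu-1}$ has a finite integral which does not depend on $\eps$, so Young's inequality gives the bound. The general case follows by truncation.
\end{proof}

By Theorem \ref{thm:exist}(ii), this lemma applies to the classical part of any state reachable from \eqref{eq:u0} or from $u_G$. For the state \eqref{eq:u0} we have
\[
\eps^{-d/4}e^{i\Theta_0(y)/\eps}\T_{\zeta_0(y)}a_0(y)(x)=\eps^{-d/2}g\Big(\frac{x-y}{\sqrt\eps}\Big)\Psi^\eps(0,x),
\]
so that $\I(u_0)=\Psi^\eps(0)$. Theorem \ref{thm:exist}(i) and the linearity of \eqref{eq:LS} now prove \eqref{eq:exact}.

\begin{remark}
For the same reason, $\I(\Phi_h^n(u_0))$ is exactly the usual splitting approximation of $\Psi^\eps(nh)$. Theorem \ref{thm:rec}(ii) thus shows that the factor $1/\eps$ in its error comes from the classical part alone, and can be removed after the last step.
\end{remark}

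\subsection{Observables: proof of Theorem \ref{thm:rec}(i)}
For $y,w\in\RR^d$, let $y_\theta=y+\theta\sqrt\eps\,w$. Given a state, we define
\begin{align*}
\delta(y,w)&=\int_0^1D\zeta(y_\theta)w\,d\theta,\\
\omega(y,w)&=\int_0^1\!\!\int_0^\theta\big(DP(y_{\theta'})w\big)\cdot\big(DX(y_\theta)w\big)\,d\theta'd\theta,
\end{align*}
and
\begin{equation}\label{eq:Q}
\Q_b(u)=\iint e^{i\omega(y,w)}\Big\langle\Op_1\big(b(\zeta(y)+\sqrt\eps\,\cdot)\big)\,\tau_{\delta(y,w)}\,a(y_1),\,a(y)\Big\rangle\,dw\,dy .
\end{equation}
Note that $\delta=(\zeta(y_1)-\zeta(y))/\sqrt\eps$.

Let $u=\phi_t(u_0)$. The relation $d\Theta=P\cdot dX$ holds at time $0$, hence at time $t$. Integrating it along the segment $[y,y_1]$ gives
\[
\Theta(y_1)-\Theta(y)-P(y)\cdot\big(X(y_1)-X(y)\big)=\eps\,\omega(y,w).
\]
We insert \eqref{eq:I} twice in $\jb{\Op_\eps(b)\I(u),\I(u)}$, denote the two labels by $y_1$ and $y$, and use \eqref{eq:TT}. As $dy_1=\eps^{d/2}dw$, we find
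\[
\jb{\Op_\eps(b)\Psi^\eps(t),\Psi^\eps(t)}=\Q_b(u).
\]

It remains to compare $\Q_b(\wt u)$ with $\Q_b(u)$. Let $e=\|\wt u-u\|_{d+4}$ and $u_\mu=u+\mu(\wt u-u)$ for $0\le\mu\le1$. A dot denotes the derivative in $\mu$. By Theorem \ref{thm:exist}, if $e\le e_0$ and $e_0$ is small enough, then
\[
C^{-1}|w|\le|\delta_\mu|\le C|w|,\qquad|\dot\delta_\mu|\le Ce|w|,\qquad|\dot\omega_\mu|\le Ce|w|^2 .
\]
The symbol $b(\zeta_\mu(y)+\sqrt\eps\,\cdot)$ is bounded in $C_b^\infty$, and its derivative in $\mu$ is $O(e)$ in that space. Moreover, if $\delta_\mu=(q,\xi)$,
\[
\pa_\mu(\tau_{\delta_\mu}f)=\tau_{\delta_\mu}\big(i\dot\xi\cdot z-i\xi\cdot\dot q-\dot q\cdot\nabla\big)f .
\]
We apply Lemma \ref{lem:overlap} with $N=d+3$. The $\mu$-derivative of the integrand in \eqref{eq:Q} is bounded by
\[
C\jb w^{-d-1}\Big(e\,\|a_\mu(y_1)\|\,\|a_\mu(y)\|+\|\dot a_\mu(y_1)\|\,\|a_\mu(y)\|+\|a_\mu(y_1)\|\,\|\dot a_\mu(y)\|\Big),
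\]
where all norms are those of $\HH^{d+4}$. We integrate in $y$ by the Cauchy--Schwarz inequality, and then in $w$ and in $\mu$. This gives $|\Q_b(\wt u)-\Q_b(u)|\le Ce$. \qed

\subsection{The wave function: proof of Theorem \ref{thm:rec}(ii)}
By \eqref{eq:TT}, we have $\I(c^*,\wt a)=\I(c,e^{i\vartheta}\tau_\delta\wt a)$, where now
\[
\vartheta=\frac{\Theta^*-\Theta-P\cdot(X^*-X)}{\eps},\qquad\delta=\frac{\zeta^*-\zeta}{\sqrt\eps}.
\]
Since $P$ is bounded, $|\vartheta|\le C\eta/\eps$. Also $|\delta|\le\eta/\eps\le1$. For $|\delta|\le1$ the operators $\tau_\delta$ are uniformly bounded on $\HH^{d+1}$. Differentiating $\mu\mapsto\tau_{\mu\delta}f$ as above shows that $\|\tau_\delta f-f\|_{\HH^{d+1}}\le C|\delta|\,\|f\|_{\HH^{d+2}}$. Hence, for each $y$,
\[
\|e^{i\vartheta}\tau_\delta\wt a-a\|_{\HH^{d+1}}\le C\|\wt a-a\|_{\HH^{d+1}}+C\frac\eta\eps\|a\|_{\HH^{d+2}}.
\]
We conclude with \eqref{eq:exact}, Lemma \ref{lem:Bessel}, Theorem \ref{thm:exist} and \eqref{eq:a0}. \qed

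\subsection{Before the caustics: proof of Theorem \ref{thm:rec}(iii)}
For a state such that $X$ is a diffeomorphism, with inverse $Y$, we set
\begin{equation}\label{eq:SA}
\begin{gathered}
S=\Theta\circ Y,\qquad A(x)=\int f(x-\sqrt\eps z,z)\,dz,\\
f(x,z)=K(x,z)\,a(Y(x),z),\qquad K(x,z)=e^{-iRS(x,z)}\det DY(x).
\end{gathered}
\end{equation}
Consider first the exact solution $u$. The map $X$ is a local diffeomorphism, and it is proper because $X-\mathrm{id}$ is bounded. It is therefore a diffeomorphism, and $DY$ is bounded in $C_b^\infty$. From $d\Theta=P\cdot dX$ we get $\nabla S=P\circ Y$, and \eqref{eq:sysc} then shows that $S$ solves the eikonal equation. In \eqref{eq:I} we substitute $X(y)=x'=x-\sqrt\eps z$. The phase becomes
\[
S(x')+\sqrt\eps\,z\cdot\nabla S(x')=S(x)-\eps RS(x',z),
\]
so that $\Psi^\eps(t)=Ae^{iS/\eps}$. Thus \eqref{eq:SA} gives the functions $S(t)$ and $A(t)$ of the statement.

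Let now $e=\|\wt u-u\|_{2s+d+2}$ be small. The map $Y\circ\wt X$ is close to the identity in $W^{1,\infty}$, so $\wt X$ is a diffeomorphism, and $D\wt Y$ is bounded in $W^{s+1,\infty}$. From $\wt Y-Y=(Y\circ X-Y\circ\wt X)\circ\wt Y$ and the chain rule we get
\[
\|\wt Y-Y\|_{W^{s+2,\infty}}\le Ce,\qquad\text{and then}\qquad\|\wt S-S\|_{W^{s+2,\infty}}\le Ce .
\]
By \eqref{eq:R}, for $|\gamma|\le s$,
\[
|\pa_x^\gamma\wt K|\le C\jb z^{2|\gamma|},\qquad|\pa_x^\gamma(\wt K-K)|\le Ce\jb z^{2|\gamma|+2}.
\]
The maps $Y_\mu=Y+\mu(\wt Y-Y)$, $0\le\mu\le1$, are diffeomorphisms with uniformly bounded inverse Jacobians. We have
\[
\wt f-f=\wt K\,(\wt a-a)\circ\wt Y+\wt K\,(\wt Y-Y)\cdot\int_0^1(\nabla_ya)\circ Y_\mu\,d\mu+(\wt K-K)\,a\circ Y .
\]
By the inequalities of Minkowski and Cauchy--Schwarz, followed by Leibniz' rule and a change of variable in each term,
\begin{align*}
\|\wt A-A\|_{H^s}&\le C\Big(\int\jb z^{2d}\|(\wt f-f)(\cdot,z)\|_{H^s}^2\,dz\Big)^{1/2}\\
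&\le C\|\wt a-a\|_{2s+d}+Ce\|a\|_{2s+d+2}\le Ce .
\end{align*}
This completes the proof of Theorem \ref{thm:rec}. \qed

\subsection{Proof of Theorem \ref{thm:general}}
The inversion formula for coherent states,
\[
\Psi_0=(2\pi\eps)^{-d}\int\jb{\Psi_0,\T_yG}\,\T_yG\,dy,
\]
reads $\Psi_0=\I(c(0),f_0G)$. By Theorem \ref{thm:exist}(i), $\Psi^\eps(t)=\I(c(t),f_0a(t))$, where $a(t)$ is the profile of $\phi_t(u_G)$. Write $y=(q,\xi)$. The estimate \eqref{eq:pointwise} holds for $u_G$, with $\varrho=\jb\xi$. Together with Lemma \ref{lem:Bessel}, it gives
\[
\|\I(c(nh),f_0a^n)-\Psi^\eps(nh)\|_{L^2}^2\le Ch^{2p}\iint\jb\xi^{2p}|f_0(q,\xi)|^2\,dq\,d\xi .
\]
Let $\mathcal F_\eps\Psi_0(\xi)=\eps^{-d/2}\wh\Psi_0(\xi/\eps)$. By Plancherel's theorem,
\[
\int|f_0(q,\xi)|^2dq=(2\pi)^{-d}\int|\mathcal F_\eps\Psi_0(\xi+\sqrt\eps z)|^2\,G(z)^2\,dz .
\]
Since $\jb\xi\le\sqrt2\,\jb{\xi+\sqrt\eps z}\jb z$, the double integral is at most $C\|\jb\xi^p\mathcal F_\eps\Psi_0\|_{L^2}^2$. This is the desired bound. \qed

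\section{A lower bound: proof of Theorem \ref{thm:lower}}\label{sec:lower}

Run the algorithm on the potential $\V_0=0$, and let $E$ be the set of points that it queries. Let $0<\rho\le1$. By mollifying, at scale $\rho$, the indicator function of the $2\rho$-neighbourhood of $E$, we obtain a function $\chi_\rho\in C_b^\infty$ with values in $[0,1]$. It equals $1$ near $E$, and
\[
|\operatorname{supp}\chi_\rho|\le CN\rho^d,\qquad\|\chi_\rho\|_{W^{m,\infty}}\le C\rho^{-m}.
\]
For $0<\lambda\le1$, let $\V_1=\lambda\eps(1-\chi_\rho)/T$. This potential vanishes near $E$, so the algorithm makes the same queries and returns the same output for $\V_0$ and for $\V_1$.

Let $\psi_0$ and $\psi_1$ be the two corresponding solutions. The function $e^{-i\lambda t/T}\psi_0$ solves \eqref{eq:LS} with the constant potential $\lambda\eps/T$. Moreover $\|\psi_0(t)\|_{L^\infty}\le\|\wh A_0\|_{L^1}$ for all $t$ and $\eps$. Duhamel's formula thus gives
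\[
\|\psi_1(T)-e^{-i\lambda}\psi_0(T)\|_{L^2}\le\frac\lambda T\int_0^T\|\chi_\rho\psi_0(t)\|_{L^2}\,dt\le C\lambda\,(N\rho^d)^{1/2}.
\]
We choose $\rho=c_1N^{-1/d}$, with $c_1\le1$ so small that the right-hand side is at most $\lambda/4$. Since $|e^{-i\lambda}-1|\ge3\lambda/4$, we get
\[
\|\psi_1(T)-\psi_0(T)\|_{L^2}\ge\lambda/2 .
\]
The error is therefore at least $\lambda/4$ for one of the two potentials. Finally, $\|\V_1\|_{W^{m,\infty}}\le C_1\lambda\eps N^{m/d}$, so the choice $\lambda=\min(1,N^{-m/d}/(C_1\eps))$ is admissible. \qed

\appendix
\section{The second-order phase-amplitude scheme}\label{app}

In this appendix $u=(S,A)$ and $\V\in H^\infty$. For real $\sigma$, we denote by $\|\cdot\|_\sigma$ the norm of $\Sigma_\sigma=H^{\sigma+2}\times H^\sigma$, and $\phi_t$ is the flow of \eqref{eq:visc}. In \cite{CLM} this system is split into the flows $\varphi^1,\dots,\varphi^4$ of the vector fields
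\begin{gather*}
\N_1=\big(-\tfrac12|\nabla S|^2,\ -\nabla S\cdot\nabla A-\tfrac12A\Delta S+\tfrac i2\Delta A\big),\qquad
\N_2=\big(0,\ \tfrac{i(\eps-1)}2\Delta A\big),\\
\N_3=(-\V,\ 0),\qquad\N_4=(\eps^2\Delta S,\ -i\eps A\Delta S).
\end{gather*}
The symmetric scheme
\[
\Phi_h=\varphi^1_{h/2}\circ\varphi^2_{h/2}\circ\varphi^3_{h/2}\circ\varphi^4_h\circ\varphi^3_{h/2}\circ\varphi^2_{h/2}\circ\varphi^1_{h/2}
\]
satisfies \eqref{eq:order} with $p=2$. As in \cite{CLM}, $T_{max}$ is the existence time in $\Sigma_{s+2}$ of the solution for $\eps=0$.

\begin{proposition}
Let $s>d/2+1$, $u_0\in\Sigma_{s+6}$ and $0<T<T_{max}$. There are $C,h_0>0$ such that, for all $\eps\in(0,1]$, $0<h\le h_0$ and $nh\le T$,
\[
\|\Phi_h^n(u_0)-\phi_{nh}(u_0)\|_s\le Ch^2 .
\]
\end{proposition}

\begin{proof}
We use the following results of \cite{CLM}, numbered as in the arXiv version. They are uniform in $\eps$ and hold for $\sigma\ge s$.
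\begin{enumerate}[(a)]
\item The solution $\phi_t(u_0)$ is bounded in $\Sigma_{s+2}$ on $[0,T]$ (Theorem 2.1).
\item If $\|u\|_\sigma\le K$, then $\phi_t(u)$ exists and $\|\phi_t(u)\|_\sigma\le2K$ for $0\le t\le h(K)$ (Lemma 2.2).
\item If $\|\phi_t(u)\|_{s+1}+\|\phi_t(u')\|_s\le K$ on $[0,h]$, then
\[
\|\phi_h(u)-\phi_h(u')\|_s\le e^{C(K)h}\|u-u'\|_s
\]
(Lemma 2.3).
\item If $\|u\|_s\le K$ and $0\le t\le h(K)$, then $\|\varphi^j_t(u)\|_s\le2K$ and
\[
\|\varphi^j_t(u)\|_\sigma\le e^{C(K)t}\big(\|u\|_\sigma+t\|\V\|_{H^{\sigma+2}}\big)
\]
(Lemmas 3.5--3.7).
\end{enumerate}
Let $K$ be the bound given by (a), let $u^k=\Phi_h^k(u_0)$, and let $e_k=\|u^k-\phi_{kh}(u_0)\|_s$. Assume that $e_j\le1$ for $j\le k$, where $(k+1)h\le T$. For small $h$, point (d) shows that all the intermediate states of the first $k+1$ steps are bounded by $2^7(K+1)$ in $\Sigma_s$. By (d) again, they are bounded in $\Sigma_{s+6}$ by a constant $K'$ independent of $k$, $h$ and $\eps$. After decreasing $h_0$, point (b) gives $\|\phi_t(u^k)\|_{s+6}\le2K'$ on $[0,h]$.

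Since $H^\sigma$ is an algebra, each $\N_j$ is a continuous polynomial map from $\Sigma_{\sigma+2}$ to $\Sigma_\sigma$, with bounds uniform in $\eps$. By induction, a word of length $q$ is a continuous polynomial map from $\Sigma_{s+2q}$ to $\Sigma_s$, with uniform bounds. The trajectory pieces under consideration are bounded in $\Sigma_{s+6}$, hence Lipschitz in $\Sigma_{s+4}$. The assumptions of Lemma \ref{lem:Lie} are therefore satisfied, and
\[
\|\Phi_h(u^k)-\phi_h(u^k)\|_s\le Ch^3 .
\]
With (c) we obtain $e_{k+1}\le e^{Ch}e_k+Ch^3$, and the same inequality holds at all earlier steps. Hence $e_{k+1}\le C'h^2$, with $C'$ independent of $k$ and $\eps$. This is at most $1$ if $h_0$ is small enough, which closes the induction.
\end{proof}

\end{document}
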